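\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\vf}{\varphi}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Analytic projections and Pick interpolation]
{Analytic projections, Pick interpolation and one subharmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Treil and Wick gives a bounded analytic projection onto a
holomorphic family of subspaces over the unit disk whenever the curvature of
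the family is dominated by the Laplacian of a bounded subharmonic function.
We give a short self-contained proof, with no restriction on dimensions and no
loss in the estimate. Being a projection onto a given subspace is a pair of
interpolation conditions, and the positivity of the corresponding Pick matrix
is the sub-mean value inequality for one explicit function. The proof needs no
embedding theorem, no Nehari theorem, no boundary theory of Hardy spaces and
no normal families.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{description}
\item[$\D$, $\T$, $m$] the open unit disk, its boundary, and arc length on
$\T$ divided by $2\pi$;
\item[$\p$, $\db$, $\Delta$] the derivatives $\p/\p z$ and $\p/\p\bar z$, and
$\Delta:=\p\db$;
\item[$E$] a complex Hilbert space of any dimension; inner products are linear
in the first argument;
\item[$|\cdot|$] the norm of a vector or of an operator;
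\item[$\|f\|_2$] the norm $\bigl(\int_\T|f|^2\,dm\bigr)^{1/2}$;
\item[$H^\infty_{E\to E}$] the analytic functions $\cP:\D\to B(E)$ for which
$\|\cP\|_\infty:=\sup_\D|\cP|$ is finite.
\end{description}

\setcounter{section}{-1}
\section{Introduction and Main Results}

Let $\Pi(z)$, $z\in\D$, be orthogonal projections in $E$, and put $Q:=I-\Pi$.
The analytic projection problem asks for $\cP\in H^\infty_{E\to E}$ such that
\begin{equation}
\label{A}\tag{A}
\cP(z)\Pi(z)=\Pi(z),\qquad Q(z)\cP(z)=0\qquad\forall z\in\D .
\end{equation}
These equations say that $\cP(z)$ fixes each vector of $\ran\Pi(z)$ and maps
$E$ into that subspace, that is, $\cP(z)$ is a projection onto it.

The problem comes from the Corona Theorem. By a lemma of Nikolski
\cite[Lemma 0.1]{TW}, a bounded analytic operator function $\Phi$ with
$\Phi^*\Phi\ge\delta^2I$, $\delta>0$, has a bounded analytic left inverse
exactly when \eqref{A} can be solved for the subspaces $\ran\Phi(z)$. Treil and
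Wick \cite{TW} found a sufficient condition for solving \eqref{A}. It contains
Carleson's theorem \cite{Car}, and it is also necessary for subspaces of finite
dimension or codimension. See \cite{Dou} for a survey of the surrounding
operator theory. Our purpose is to give a simpler proof of their theorem.

\subsection{Motivations}

The proof in \cite{TW}, the simplest one previously known to us, constructs
$\cP$ on the circle. It dilates $\Pi$ to obtain boundary values, writes a
Hankel form as an area integral, and estimates this form by an embedding
theorem for sections of vector bundles. It then applies the generalized Nehari
theorem of Treil and Volberg \cite{TV} and identifies the resulting operator
with a multiplication. A separate argument shows that $\cP$ has the correct
range inside the disk, and a weak limit removes the dilation.

Most of these steps serve to pass from the disk to the circle and back. But
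\eqref{A} is already a two-sided Nevanlinna--Pick problem at points of the
disk, and it can be solved as such.

By \emph{data} we mean two finite families $(a_j,x_j)$ and $(b_k,y_k)$, where
\[
a_j,b_k\in\D\setminus\{0\},\qquad a_j\ne b_k,\qquad
x_j\in\ran\Pi(a_j),\qquad y_k\in\ran Q(b_k)
\]
for all $j,k$. To the data we attach two rational functions and a number,
\[
f(z):=\sum_j\frac{x_j}{z-a_j},\qquad
g(z):=\sum_k\frac{y_k}{1-\bar b_kz},\qquad
\Gamma:=\sum_{j,k}\frac{\La x_j,y_k\Ra}{a_j-b_k}.
\]
Expansion in geometric series on $\T$ shows that $f\perp g$ in $L^2$ and that
\begin{equation}
\label{norms}
\|f\|_2^2=\sum_{i,j}\frac{\La x_i,x_j\Ra}{1-a_i\bar a_j},\qquad
\|g\|_2^2=\sum_{k,l}\frac{\La y_k,y_l\Ra}{1-\bar b_kb_l}.
\end{equation}

\begin{lm}[Pick Lemma]
\label{pick}
Let $\Pi$ be continuous and let $C\ge1$. Suppose that all data satisfy
\begin{equation}
\label{P}\tag{P}
|\Gamma|^2\le(C^2-1)\,\|f\|_2^2\,\|g\|_2^2 .
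\end{equation}
Then \eqref{A} has a solution $\cP\in H^\infty_{E\to E}$ with
$\|\cP\|_\infty\le C$.
\end{lm}

This is a case of the classical bitangential Nevanlinna--Pick theorem; see
Limebeer and Anderson \cite{LA} for matrices and \cite{BB} for the history.
Section \ref{s1} gives the standard proof by extension of an isometry, the
method of Katsnelson, Kheifets and Yuditskii, see \cite{Kh,AM}. One-sided Pick
conditions have long been used in the same way for the Toeplitz Corona Theorem,
see \cite{AM}.

\subsection{Main Results}

We prove the following form of \cite[Theorem 0.2]{TW}.

\begin{thm}[Treil--Wick]
\label{main}
Suppose that the orthogonal projections $\Pi(z)$ form a $C^2$ function on $\D$
in the operator norm, and that $\Pi\,\p\Pi=0$. Let $\vf$ be a subharmonic
function on $\D$ with $0\le\vf\le K$ and
\begin{equation}
\label{curv}
\Delta\vf\ge|\p\Pi|^2 .
\end{equation}
Then there is $\cP\in H^\infty_{E\to E}$ whose value at each $z\in\D$ is a
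projection onto $\ran\Pi(z)$, and
\[
\|\cP\|_\infty\le1+2M,\qquad\text{where } M:=Ke^{K+1}.
\]
\end{thm}

If $\vf$ is not $C^2$, we read \eqref{curv} in the sense of distributions.

\begin{rem}
The bound stated in \cite{TW} is the larger number $1+2\sqrt{M(M+1)}$. The
gain is incidental: the argument of \cite{TW} also gives it, if one uses
$|\cP|^2\le1+|\cP-\Pi|^2$ instead of the triangle inequality.
\end{rem}

The proof has one idea. For suitable bounded weights $\alpha$ and $\beta$, the
function
\[
\alpha|QF|^2+\beta|\Pi G|^2-2\re\La\Pi F,G\Ra
\]
is subharmonic whenever $F$ is analytic and $G$ is anti-analytic. Take
$F=f+g$, and let $G$ be its reflection in the circle. The projections cancel
the poles in the first two terms, the residues of the third term produce
$\Gamma$, and at the circle $\Pi$ drops out. The sub-mean value inequality then
gives \eqref{P}.

The differential calculus behind this is not new. The identities for $\Pi$,
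the weight $e^{(1+1/K)\vf}$ and the cancellation in $\Delta\La\Pi F,G\Ra$ are
taken from \cite[Section 2]{TW}, see also \cite{TW05}, and are proved again
below. They descend from work of Wolff (see \cite{Gam}), Uchiyama, Berndtsson
and Andersson \cite{And}. Replacing integral estimates by a pointwise
inequality is the principle of the Bellman function method \cite{NT}, and in
the corona problem it appears, as pseudoconvexity, in the work of Berndtsson and
Ransford \cite{BR} and of Slodkowski \cite{Slo}. Our contribution is to collect
the calculus into one subharmonic function and to test it on functions with
poles.

Nothing is lost in passing from \eqref{A} to \eqref{P}. The following converse,
also a case of the classical theorem, is not used in the proof of
Theorem~\ref{main}.

\begin{prop}
\label{nec}
If $C\ge1$ and \eqref{A} has a solution with $\|\cP\|_\infty\le C$, then all
data satisfy \eqref{P}.
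\end{prop}

\section{Proof of the Pick Lemma}
\label{s1}

\begin{proof}[Proof of Lemma \ref{pick}]
Fix two disjoint dense subsets $D_1$, $D_2$ of $\D\setminus\{0\}$. In some
Hilbert space $\cH$ there are vectors $u_{a,x}$ ($a\in D_1$,
$x\in\ran\Pi(a)$) and $v_{b,y}$ ($b\in D_2$, $y\in\ran Q(b)$) such that
\begin{gather*}
\La u_{a,x},u_{a',x'}\Ra=(C^2-1)\frac{\La x,x'\Ra}{1-a\overline{a'}},\qquad
\La v_{b,y},v_{b',y'}\Ra=\frac{\La y,y'\Ra}{1-\bar bb'},\\
\La u_{a,x},v_{b,y}\Ra=\frac{\La x,y\Ra}{a-b}.
\end{gather*}
Indeed, the right sides define a Hermitian matrix. If we absorb scalar
coefficients into the vectors $x$ and $y$, then by \eqref{norms} its quadratic
form is $(C^2-1)\|f\|_2^2+\|g\|_2^2+2\re\Gamma$. This is non-negative by
\eqref{P}, so the matrix is a Gram matrix.

With denominators cleared, the three identities say that the correspondence
\begin{equation}
\label{iso}
(a\,u_{a,x},\,Cx)\mapsto(u_{a,x},\,x),\qquad
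(v_{b,y},\,0)\mapsto(\bar b\,v_{b,y},\,y)
\end{equation}
preserves inner products in $\cH\oplus E$. Extend it isometrically to the
closed linear span, and by zero to the orthogonal complement. This gives a
partial isometry $T=(T_{ij})_{i,j=1}^2$ on $\cH\oplus E$.

For $z\in\D$ and $\xi\in E$, the equation
\begin{equation}
\label{sys}
T(zh,\xi)=(h,\eta)
\end{equation}
has exactly one solution $(h,\eta)$, namely
$h=(I-zT_{11})^{-1}T_{12}\xi$ and $\eta=S(z)\xi$, where
\[
S(z):=T_{22}+zT_{21}(I-zT_{11})^{-1}T_{12}.
\]
The function $S$ is analytic in $\D$, and $|S(z)|\le1$ because
$|h|^2+|\eta|^2\le|zh|^2+|\xi|^2$. Put $\cP:=CS$.

The first rule in \eqref{iso} is an instance of \eqref{sys} and gives
$\cP(a)x=x$. Next, take $z=b$ in \eqref{sys} and write $v=v_{b,y}$. Since
$T^*T(v,0)=(v,0)$, the second rule gives
\[
b\La h,v\Ra=\La T(bh,\xi),T(v,0)\Ra=b\La h,v\Ra+\La S(b)\xi,y\Ra ,
\]
so $\La\cP(b)\xi,y\Ra=0$. Thus $\cP\Pi=\Pi$ on $D_1$ and $Q\cP=0$ on $D_2$. By
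continuity both equations hold throughout $\D$.
\end{proof}

\section{Proof of the Main Result (Theorem \ref{main})}

If $K=0$, then $\Pi$ is constant by \eqref{curv}, and $\cP=\Pi$ will do. So let
$K>0$.

\subsection{Preliminaries}

Write $A:=\p\Pi$, so that $\db\Pi=A^*$. The hypothesis $\Pi A=0$ and the
derivative of $\Pi=\Pi^2$ give
\begin{equation}
\label{AQ}
A=QA=A\Pi,\qquad A^*=A^*Q=\Pi A^* .
\end{equation}
Applying $\db$ to $A=A\Pi$ and $\p$ to $A^*\Pi=0$, we get
$\Delta\Pi=(\Delta\Pi)\Pi+AA^*$ and $(\Delta\Pi)\Pi=-A^*A$. Hence
\begin{equation}
\label{DPi}
\Delta\Pi=AA^*-A^*A .
\end{equation}

Let $F$ and $G$ be $E$-valued functions on an open subset of $\D$, with $F$
analytic and $G$ anti-analytic. Put
\[
p:=Q\,\p F-AF\in\ran Q,\qquad q:=\Pi\,\db G+A^*G\in\ran\Pi .
\]
We differentiate $\La QF,F\Ra$, $\La\Pi G,G\Ra$ and $\La\Pi F,G\Ra$ by the
product rule, and use \eqref{AQ} and \eqref{DPi}. This gives
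\begin{equation}
\label{first}
\p|QF|^2=\La p,QF\Ra,\qquad \db|\Pi G|^2=\La q,\Pi G\Ra,
\end{equation}
and
\begin{equation}
\label{second}
\begin{aligned}
\Delta|QF|^2&=|Q\,\p F|^2-2\re\La AF,\p F\Ra-\La(\Delta\Pi)F,F\Ra\\
&=|p|^2-|A^*F|^2,\\[3pt]
\Delta|\Pi G|^2&=|\Pi\,\db G|^2+2\re\La A^*G,\db G\Ra+\La(\Delta\Pi)G,G\Ra\\
&=|q|^2-|AG|^2,\\[3pt]
\Delta\La\Pi F,G\Ra&=\La A^*\p F,G\Ra+\La A^*F,\db G\Ra+\La(\Delta\Pi)F,G\Ra\\
&=\La p,AG\Ra+\La A^*F,q\Ra .
\end{aligned}
\end{equation}

\subsection{A Subharmonic Function}

Let $w:=Ke^{(1+1/K)\vf}$ and $\tau:=M/(M+1)$, and define the weights
\[
\alpha:=\tau+(1+\tau)w,\qquad \beta:=1+(1+\tau^{-1})w .
\]
Since $w\le M$, they satisfy
\begin{equation}
\label{ab}
0<\alpha\le2M,\qquad 0<\beta\le2M+2 .
\end{equation}

\begin{lm}
\label{sub}
If $F$ is analytic and $G$ is anti-analytic on an open subset of $\D$, then
\[
B:=\alpha|QF|^2+\beta|\Pi G|^2-2\re\La\Pi F,G\Ra
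\]
is subharmonic there.
\end{lm}

\begin{proof}
Assume first that $\vf\in C^2$, and let $\psi:=\log w$. By \eqref{first} and
\eqref{second},
\begin{align*}
\Delta\bigl(w|QF|^2\bigr)
&=w\bigl(|p+(\p\psi)QF|^2+(\Delta\psi)|QF|^2-|A^*F|^2\bigr)\ge|A^*F|^2,\\
\Delta\bigl(w|\Pi G|^2\bigr)
&=w\bigl(|q+(\db\psi)\Pi G|^2+(\Delta\psi)|\Pi G|^2-|AG|^2\bigr)\ge|AG|^2 .
\end{align*}
The inequalities hold because $\Delta\psi\ge(1+1/K)|A|^2$ and $w\ge K$, while
$|A^*F|\le|A|\,|QF|$ and $|AG|\le|A|\,|\Pi G|$ by \eqref{AQ}. Using
\eqref{second} for the terms of $B$ that do not contain $w$, we obtain
\begin{align*}
\Delta B&\ge\tau|p|^2+|A^*F|^2+|q|^2+\tau^{-1}|AG|^2
-2\re\La p,AG\Ra-2\re\La A^*F,q\Ra\\
&=\tau^{-1}|\tau p-AG|^2+|q-A^*F|^2\ge0 .
\end{align*}

For general $\vf$, take radial mollifications $\vf_n\downarrow\vf$ on a
relatively compact disk in $\D$. Since $|A|^2$ is continuous,
$\Delta\vf_n\ge|A|^2-\varepsilon_n$ there, with $\varepsilon_n\downarrow0$. The
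computation above used only $\vf\ge0$ and \eqref{curv}, so it applies to
$\vf_n+\varepsilon_n|z|^2$ with the same $K$ and $\tau$. Hence $B$ is locally a
decreasing limit of subharmonic functions, and is subharmonic.
\end{proof}

\subsection{Main Estimate \eqref{P}}

Fix data $(a_j,x_j)$, $(b_k,y_k)$, and call the points $a_j$, $b_k$
\emph{nodes}. We apply Lemma \ref{sub}, away from the nodes, to
\[
F:=f+g,\qquad
G(z):=F(1/\bar z)=\sum_j\frac{\bar z\,x_j}{1-a_j\bar z}
+\sum_k\frac{\bar z\,y_k}{\bar z-\bar b_k}.
\]

\emph{At the nodes.} Since $Q(a_j)x_j=0$, we have $Q(z)x_j=O(|z-a_j|)$, so $QF$
is bounded. In the same way $\Pi(b_k)y_k=0$ shows that $\Pi G$ is bounded.
Therefore $\La\Pi F,G\Ra=\La F,\Pi G\Ra$ is bounded near the points $b_k$,
while near the points $a_j$
\[
\La\Pi F,G\Ra=\La F,G\Ra-\La QF,G\Ra=r+O(1),
\]
where
\[
r(z):=\sum_j\frac{\La x_j,G(a_j)\Ra}{a_j}\cdot\frac{z}{z-a_j}.
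\]
So $U:=B+2\re r$ is subharmonic off the nodes and bounded near them. Such
singularities do not affect the sub-mean value inequality: add
$\varepsilon\log|z-\zeta|$ for each node $\zeta$ to get a subharmonic function
in $\D$, and let $\varepsilon\downarrow0$. Thus for $\rho<1$ close to $1$
\begin{equation}
\label{mean}
U(0)\le\int_\T U(\rho z)\,dm(z).
\end{equation}

\emph{At the origin.} We have $G(0)=0$ and $r(0)=0$, so $U(0)\ge0$.

\emph{At the circle.} The functions $F$ and $G$ are continuous near $\T$ and
equal on $\T$. Hence by \eqref{ab}, uniformly as $|z|\to1$,
\[
B\le2M|QF|^2+(2M+2)|\Pi F|^2-2|\Pi F|^2+o(1)=2M|F|^2+o(1).
\]
The mean of $z/(z-a_j)$ over $\T$ is $1$, so the formula for $G$ and
\eqref{norms} give
\[
\int_\T r\,dm=\sum_j\frac{\La x_j,G(a_j)\Ra}{a_j}=\|f\|_2^2+\Gamma .
\]
Let $\rho\to1$ in \eqref{mean} and divide by $2$. Since
$\|F\|_2^2=\|f\|_2^2+\|g\|_2^2$, we get
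\begin{equation}
\label{final}
0\le(M+1)\|f\|_2^2+M\|g\|_2^2+\re\Gamma .
\end{equation}

\subsection{Applying the Pick Lemma}

Multiplying all the $x_j$ by a complex number $\lambda$ multiplies $f$ and
$\Gamma$ by $\lambda$. As \eqref{final} holds for every $\lambda$,
\[
|\Gamma|^2\le4M(M+1)\,\|f\|_2^2\,\|g\|_2^2 .
\]
This is \eqref{P} with $C=1+2M$, and Lemma \ref{pick} gives Theorem
\ref{main}.\qed

\section{Necessity of Condition \eqref{P}}

\begin{proof}[Proof of Proposition \ref{nec}]
Since $\cP(a_j)x_j=x_j$, the function $h:=(I-\cP)f$ has no poles, so it is
bounded and analytic in $\D$. It is therefore orthogonal to $f$ on $\T$, and
\[
\|f\|_2^2+\|h\|_2^2=\|f-h\|_2^2=\|\cP f\|_2^2\le C^2\|f\|_2^2 .
\]
On the other hand $y_k\perp\ran\cP(b_k)$, so Cauchy's formula gives
\[
\int_\T\La h,g\Ra\,dm=\sum_k\La h(b_k),y_k\Ra=\sum_k\La f(b_k),y_k\Ra=-\Gamma .
\]
Now \eqref{P} follows from the Cauchy--Schwarz inequality.
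\end{proof}

\end{document}
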